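# The edge Yamabe flow by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahuaud and Vertman proved short-time existence of the Yamabe flow on feasible edge spaces, using heat kernel asymptotics and parabolic Schauder estimates. We give a short proof that needs neither. One elliptic estimate comes from averaging over the fibres and a barrier. The flow is then a limit of solutions of ordinary differential equations.

The original theorem is stated in Hölder spaces of every order $2k+\alpha$. We prove it for $k=1$, under weaker hypotheses and for the whole range of $\alpha$. For every $k\ge2$ we show that it is false as printed, and we prove it under the multiplication property that the original argument takes for granted.

## 1. Introduction

### 1.1. Setting

We follow [BV1]. Let $M$ be the interior of a compact connected $m$-manifold with boundary $Y$ and collar $[0,1]_x\times Y$. Let $\phi:(Y,\phi^*g_B+\kappa)\to(B,g_B)$ be a Riemannian submersion, where $\kappa$ is the vertical part of the metric. The fibres $F$ are closed and connected, of dimension $f\ge1$. (Connectedness is implicit in [BV1], and can be arranged by passing to a finite cover of $B$.) On the collar the metric is
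$$g=g_0+h,\qquad g_0=dx^2+\phi^*g_B+x^2\kappa,$$
with $h$ smooth up to $x=0$. The metric completion is $\overline M=M\cup B$, and $B$ is the *edge*. All Laplacians are nonnegative, and we write $\Delta=\Delta_g$ and $\Delta_0=\Delta_{g_0}$.

We call $g$ *feasible* if:

1. $|h|_{g_0}=O(x^2)$;
2. the first nonzero eigenvalue of every fibre is at least some number $\lambda_0>f$;
3. $\Delta_Y$ maps pullbacks of functions on $B$ to pullbacks.

In [BV1] the fibres must also be isospectral, which we do not need. Define $\alpha_0>0$ by $(1+\alpha_0)(f+\alpha_0)=\lambda_0$, and fix $0<\alpha<\min\{\alpha_0,1\}$.

Let $\mathcal X$ consist of the smooth vector fields on $M$ which, in coordinates $y$ on $B$ and $z$ on $F$, are combinations of $\partial_x,\partial_{y_i},x^{-1}\partial_{z_j}$ with coefficients smooth up to $x=0$. The coefficients of $\partial_{y_i}$ are required to be independent of $z$ at $x=0$. Put
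$$\begin{aligned}
\mathcal H^0&=C^{\alpha,\alpha/2}(\overline M\times[0,T]),\\
\mathcal H^1&=\{w:\ w,\ \partial_tw,\ \Delta w,\ Xw\in\mathcal H^0\text{ for all }X\in\mathcal X\},\\
\mathcal H^k&=\{w:\ \Delta^jw\in\mathcal H^1\text{ for }0\le j<k\}.
\end{aligned}$$
Hölder norms refer to the distance of $g$, and derivatives are taken in the sense of distributions away from the edge. Thus $\mathcal H^k$ is the space $\Lambda^{2k+\alpha,k+\alpha/2}$ of [BV1].

Let $S$ be the scalar curvature of $g$. The metrics $e^{2u}g$ form a Yamabe flow starting at $g$ when
$$\partial_tu=-\tfrac12e^{-2u}\big(2(m-1)\Delta u-(m-1)(m-2)|\nabla u|^2+S\big),\qquad u(0)=0.\tag{1}$$

### 1.2. Previous results

The main theorem of Bahuaud and Vertman [BV1, Theorem 1.7] states: *if $g$ is feasible and $S\in\mathcal H^k$ for some $k\ge1$, then (1) has a solution $u\in\mathcal H^k$ for some $T>0$.*

Their proof starts from the microlocal heat kernel construction of Mazzeo and Vertman [MV] and refines its expansion. It then derives Schauder estimates corner by corner on the blown-up heat space, and ends with a contraction argument. The last step uses the following property, which is asserted after [BV1, Proposition 3.1] to follow from the product rule:
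$$\mathcal H^j\text{ is closed under multiplication for all }j\le k.\tag{M$_k$}$$
By rescaling time, this property does not depend on $T$.

The sequel [BV2] relies on the same heat kernel estimates. It removes condition 3 for small $\alpha$, and proves uniqueness, as well as long-time existence when $S<0$. Shao [Sh] and Roidos [R] treat conical singularities by maximal regularity in weighted spaces.

The shortest existence proof I know is that of Carron, Lye and Vertman [CLV, §2], which applies to far more general spaces. It combines a Sobolev inequality, sectoriality in $L^p$, and an abstract theorem on fully nonlinear parabolic equations. Its solutions lie in the $L^p$ domain of $\Delta$, and it does not give $u\in\mathcal H^1$. The elliptic estimates of [ACM] on stratified spaces stop just short of Lipschitz continuity, so they do not supply the missing Hölder bound for the gradient.

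### 1.3. What is new

**Theorem A.** *Let $g$ be feasible and $0<\alpha<\min\{\alpha_0,1\}$.*

**(a)** *Suppose $S$ and $\Delta S$ are bounded, which holds if $S\in\mathcal H^k$ for some $k\ge1$. Then (1) has a unique solution $u\in\mathcal H^1$, for a time $T>0$ depending only on $m$ and $\sup|S|$. The edge structure persists: with $u_B=u(t)|_B\in C^{1+\alpha}(B)$ and $\hat x=e^{u_B}x$,*
$$e^{2u(t)}g=d\hat x^2+\phi^*(e^{2u_B}g_B)+\hat x^2\kappa+\hat h,\qquad|\hat h|_{g_0}=O(x).\tag{2}$$

**(b)** *If $S\in\mathcal H^k$ and $(\mathrm M_k)$ holds, then $u\in\mathcal H^k$.*

Property $(\mathrm M_1)$ always holds (Corollary 4). For $k\ge2$ the hypothesis $(\mathrm M_k)$ cannot be omitted, so the printed statement of [BV1] needs a correction.

**Theorem B.** *For every $m\ge3$ there is a metric, feasible in the sense of [BV1] and with $S\in C_c^\infty(M)$, such that (1) has no solution in $\mathcal H^2$ for any $T>0$ and any $\alpha\in(0,1)$. Hence it has none in $\mathcal H^k$ for any $k\ge2$.*

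The main contribution is the proof of Theorem A(a) in §§2–4. Its only inputs from the theory of partial differential equations are the Dirichlet problem on smooth domains, the maximum principle, and the interior estimates (3) below. It uses no heat kernel, no semigroup theory, and no parabolic existence or regularity theorem. The Schauder theorem of [BV1] is bypassed, not reproved. Part (b) is proved in §5 and Theorem B in §6.

Several ingredients are borrowed. The regularisation of $\Delta$ is Yosida's [Yo]. Logarithmic barriers are standard for cone metrics; see [GS]. Biquard and Guenancia [BG, §6] separate the fibrewise constant part of a function to prove Schauder estimates when the fibre is a circle. Estimating $L^2$ norms on slices goes back to Carleman. Bounds on time derivatives are central in Yin's work on the conical Ricci flow [Yi].

## 2. Local estimates and barriers

Let $L$ be a second order elliptic operator with smooth coefficients on a ball $Q$, and let $Q'\Subset Q$. If $w\in L^2(Q)$ and the right side is finite, then
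$$\begin{aligned}\|w\|_{C^{1+\alpha}(Q')}&\le C\big(\|w\|_{L^2(Q)}+\|Lw\|_{L^\infty(Q)}\big),\\ \|w\|_{C^{2+\alpha}(Q')}&\le C\big(\|w\|_{L^\infty(Q)}+\|Lw\|_{C^\alpha(Q)}\big).\end{aligned}\tag{3}$$
The constants depend on $L$ only through ellipticity and bounds for its coefficients and their derivatives. These are the classical interior estimates [GT, Theorems 8.17, 8.32, 6.2], together with Weyl's lemma.

Extend $x$ smoothly to $M$, with $x>1$ off the collar. Around a point $p=(\rho,y,z)$ near the edge use the chart
$$(x',y',z')\mapsto(\rho+\rho x',\ y+\rho y',\ z+z')$$
on a ball of fixed small radius. Away from the edge use ordinary charts. In the charts near the edge, $\rho^{-2}g$ and $\rho^{-2}g_0$ are uniformly equivalent to the Euclidean metric, with uniform bounds on all derivatives. So (3) holds uniformly for $\rho^2\Delta$ and $\rho^2\Delta_0$.

Write $w=O_\nu(x^\gamma)$ if the $C^\nu$ norm of $w$ in the chart around each $p$ is at most $Cx(p)^\gamma$. Then
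$$w=O_\alpha(x^\alpha)\quad\Longrightarrow\quad w\in C^\alpha(\overline M).\tag{4}$$
Indeed, let $x(p')\le x(p)$. If $\operatorname{dist}(p,p')\le c\,x(p)$, with $c$ small, use the chart around $p$. Otherwise $|w(p)|+|w(p')|\le C\operatorname{dist}(p,p')^\alpha$.

By condition 1, the components of $h$ in the frame $\partial_x,\partial_y,x^{-1}\partial_z$ are $x^2$ times smooth functions. Hence $\rho^{-2}h$ is $O(\rho^2)$ in the charts, with all derivatives. Writing $D$ for chart derivatives, we get
$$|(\Delta-\Delta_0)w|\le C(|Dw|+|D^2w|).\tag{5}$$
With $\Delta_F$ the fibrewise Laplacian,
$$\Delta_0=-\partial_x^2-\frac fx\partial_x+\Delta_Y+(x^{-2}-1)\Delta_F.\tag{6}$$
In particular $\Delta_0x^2=-2(f+1)$ and $\Delta_0(-\log x)=(f-1)x^{-2}\ge0$. By (5), for a large constant $K$ the function $\ell=K-\log x$ is positive and
$$(\Delta+Kx^{-2})\,x^2\ge1,\qquad\Delta\ell\ge-\ell\qquad\text{on }M.\tag{7}$$

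**Lemma 1.** *Let $c,b>0$ be smooth functions on $M$ and let $G\in L^\infty(M)$. If $(\Delta+c)b\ge|G|$, then $(\Delta+c)r=G$ has a solution with $|r|\le b$.*

*Proof.* Solve the equation with zero boundary values on smooth domains exhausting $M$. The maximum principle gives $|r_n|\le b$. By (3), a subsequence converges locally uniformly. ∎

From now on $\|\cdot\|$ is the supremum norm, and
$$E=\{w\in L^\infty(M):\Delta w\in L^\infty(M)\},\qquad\|w\|_E=\|w\|+\|\Delta w\|.$$
No condition is imposed at the edge.

**Lemma 2.** *For $0<\varepsilon\le1$ the map $1+\varepsilon\Delta:E\to L^\infty(M)$ is bijective, and its inverse $J_\varepsilon$ satisfies $\|J_\varepsilon G\|\le\|G\|$.*

*Proof.* Lemma 1 with constant $c$ and $b$ gives existence and the bound. Suppose $w\in E$ and $(1+\varepsilon\Delta)w=0$. For $\delta>0$ the smooth functions $\pm w-\delta\ell$ tend to $-\infty$ at the edge. By (7), $(1+\varepsilon\Delta)(\pm w-\delta\ell)\le0$, so they have no positive maximum. Hence $|w|\le\delta\ell$ for all $\delta>0$, and $w=0$. ∎

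## 3. The elliptic estimate

**Proposition 3.** *If $\|w\|_E\le1$, then near the edge*
$$w=\phi^*w_B+O_{1+\alpha}(x^{1+\alpha}),\qquad\|w_B\|_{C^{1+\alpha}(B)}\le C,\tag{8}$$
*with constants independent of $w$. Consequently, for $w,w'\in E$ and $X\in\mathcal X$,*
$$\|Xw\|_{C^\alpha(\overline M)}\le C_X\|w\|_E,\qquad\|\langle\nabla w,\nabla w'\rangle\|_{C^\alpha(\overline M)}\le C\|w\|_E\|w'\|_E.\tag{9}$$
*In particular, $w$ is Lipschitz on $\overline M$ with constant at most $C\|w\|_E$.*

*Proof.* **Step 1: reduction to $g_0$.** By Lemma 1 and (7) there is $r$ with
$$(\Delta+Kx^{-2})r=\Delta w,\qquad|r|\le x^2.$$
Then $\Delta r$ is bounded, so $r=O_{1+\alpha}(x^2)$ by (3). Hence $\Delta(w-r)=Kx^{-2}r=O_\alpha(1)$, and (3) gives $w-r=O_2(1)$. By (5), $\Delta_0(w-r)$ is bounded.

The function $r$ can be absorbed in the error term of (8). So we may assume that $w$ is $C^2$ and that $|w|+|\Delta_0w|\le C$ on the collar.

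**Step 2: averaging.** Let $P$ be the fibrewise mean. It is the orthogonal projection of $L^2(Y)$ onto the pullbacks. Condition 3 says that $\Delta_YP=P\Delta_YP$, and taking adjoints gives $P\Delta_Y=\Delta_YP$. Also $P\Delta_F=\Delta_FP=0$. By (6), $P$ commutes with $\Delta_0$. Therefore $Pw$ and $q=w-Pw$ are bounded, and so are $\Delta_0Pw$ and $\Delta_0q$.

**Step 3: the mean.** Define a smooth elliptic operator $L_B$ on $B$ by $\Delta_Y\phi^*=\phi^*L_B$. For $\xi\in\mathbb R^{f+1}$ with $0<|\xi|<1$, put $W(\xi,y)=(Pw)(|\xi|,y)$. By (6),
$$(\Delta_\xi+L_B)W=\Delta_0Pw.$$
This equation also holds across $\xi=0$ in the sense of distributions. To see this, multiply a test function by $\chi_n=\chi(-\frac1n\log|\xi|)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $f\ge1$, both $\nabla\chi_n$ and $\Delta_\xi\chi_n$ have $L^1$ norm $O(1/n)$. As $W$ is bounded, the error terms tend to zero.

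By (3), $W$ is bounded in $C^{1+\alpha}(\{|\xi|\le\frac12\}\times B)$. Put $w_B=W(0,\cdot)$. Because $W$ is even in $\xi$, the function $W-w_B$ and its gradient vanish on $\xi=0$. Hence
$$Pw=\phi^*w_B+O_{1+\alpha}(x^{1+\alpha}).$$

**Step 4: the remainder.** For $\delta>0$ let $\varphi=x^{1+\alpha}+\delta x^{-1}$. Let $N\ge0$ be the least number such that $P(q^2)\le N^2\varphi^2$ on the collar. We bound $N$ independently of $\delta$.

Suppose $N>0$. Since $\varphi\to\infty$ at the edge, equality holds at some point. If $x=1$ there, then $N\le C$. Otherwise, at that point,
$$P(q^2)=N^2\varphi^2,\qquad P(q\,\partial_xq)=N^2\varphi\varphi',\qquad\Delta_0P(q^2)\ge N^2\Delta_0(\varphi^2).$$
The two identities and Cauchy–Schwarz give $P((\partial_xq)^2)\ge N^2\varphi'^2$. Since $Pq=0$, condition 2 then yields
$$P|\nabla q|_{g_0}^2\ge N^2(\varphi'^2+\lambda_0x^{-2}\varphi^2).$$
Using Step 2, we obtain
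$$\begin{aligned}N^2(\varphi\Delta_0\varphi-\varphi'^2)\le\tfrac12\Delta_0P(q^2)&=P(q\Delta_0q)-P|\nabla q|^2_{g_0}\\&\le CN\varphi-N^2(\varphi'^2+\lambda_0x^{-2}\varphi^2).\end{aligned}$$
That is, $N(\Delta_0+\lambda_0x^{-2})\varphi\le C$. On the other hand,
$$(\Delta_0+\lambda_0x^{-2})\varphi=\big(\lambda_0-(1+\alpha)(f+\alpha)\big)x^{\alpha-1}+\delta(\lambda_0+f-2)x^{-3}.$$
This is at least $\lambda_0-(1+\alpha)(f+\alpha)>0$, because $\alpha<\min\{\alpha_0,1\}$. So $N\le C$.

Letting $\delta\to0$ gives $P(q^2)\le Cx^{2+2\alpha}$. In a chart at $x=\rho$, therefore, $q$ has $L^2$ norm $O(\rho^{1+\alpha})$, while $\rho^2\Delta_0q=O(\rho^2)$. By (3), $q=O_{1+\alpha}(x^{1+\alpha})$. This proves (8).

Finally, let $X_B$ be the vector field on $B$ given by the $\partial_y$ coefficients of $X$ at $x=0$. By (8) and condition 1,
$$Xw=\phi^*(X_Bw_B)+O_\alpha(x^\alpha),\qquad\langle\nabla w,\nabla w'\rangle=\phi^*\langle\nabla w_B,\nabla w_B'\rangle_{g_B}+O_\alpha(x^\alpha).$$
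Since $\phi$ is Lipschitz, (9) follows from (4) near the edge, and from (3) elsewhere. ∎

**Corollary 4.** *If $w,\partial_tw,\Delta w\in\mathcal H^0$, then $w\in\mathcal H^1$. The space $\mathcal H^1$ is closed under products and under composition with functions smooth near the range.*

*Proof.* The map $t\mapsto w(t)\in E$ is $\alpha/2$-Hölder. By (9), $Xw$ and $|\nabla w|^2$ lie in $\mathcal H^0$. For compositions use
$$\Delta\Phi(w)=\Phi'(w)\Delta w-\Phi''(w)|\nabla w|^2.\tag{10}$$
Products follow by polarising $\Phi(w)=w^2$. ∎

## 4. Proof of Theorem A(a)

Put $a=\frac{m-2}2$ and $s=\frac S{2(m-1)}\in E$. We remove the gradient term from (1) by the usual substitution
$$v=\int_0^ue^{ar}\,dr,\qquad\text{so that }1+av=e^{au}.$$
Its inverse $u=U(v)$ is smooth where $1+av>0$. By (10), equation (1) is equivalent to
$$\mu(v)\,\partial_tv+\Delta v+s(1+av)=0,\qquad v(0)=0,\tag{11}$$
where $\mu(v)=e^{2U(v)}/(m-1)$. For $|v|\le1/m$ we have $\mu(v)\ge\mu_0>0$.

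**The approximate flow.** Let
$$A_\varepsilon=\Delta J_\varepsilon=\varepsilon^{-1}(1-J_\varepsilon).$$
Since $E\subset C(\overline M)$, this is a bounded operator on $C(\overline M)$. On $E$ it equals $J_\varepsilon\Delta$. Let $v=v^\varepsilon$ solve
$$\mu(v)\,\partial_tv+A_\varepsilon v+s(1+av)=0,\qquad v(0)=0.\tag{12}$$
This is a smooth ordinary differential equation in the Banach space $C(\overline M)$. Its solution is smooth in $t$ and continues as long as $\|v\|\le1/m$.

On such a time interval, every $C^1$ solution of $\mu(v)\partial_tq+A_\varepsilon q=G$ satisfies
$$\|q(t)\|\le\|q(0)\|+\mu_0^{-1}\int_0^t\|G\|.\tag{13}$$
Indeed, let $b(t)$ be the right side plus $\delta(1+t)$, with $\delta>0$. Suppose there is a first time at which $\|q(t)\|=b(t)$, say $q(p,t)=b(t)$. Lemma 2 gives $A_\varepsilon q(p,t)\ge0$. So $\partial_tq(p,t)\le\mu_0^{-1}\|G(t)\|<b'(t)$, a contradiction.

**Uniform bounds.** Write $v_j=\partial_t^jv$. Differentiating (12) gives
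$$\mu(v)\partial_tv_1+A_\varepsilon v_1=-asv_1-\mu'(v)v_1^2,\tag{14}$$
$$\mu(v)\partial_tv_2+A_\varepsilon v_2=-asv_2-3\mu'(v)v_1v_2-\mu''(v)v_1^3.\tag{15}$$
We have $v_1(0)=-S/2$. Put $R=1+\|S\|/2$. As long as $\|v\|\le1/m$ and $\|v_1\|\le R$, (13) and (14) give
$$\|v(t)\|\le Rt,\qquad\|v_1(t)\|\le R-1+C_mR^2t.$$
So both bounds persist on an interval $[0,T]$, where $T>0$ depends only on $m$ and $\|S\|$.

Since $\|A_\varepsilon S\|=\|J_\varepsilon\Delta S\|\le\|\Delta S\|$, equation (14) bounds $v_2(0)$ independently of $\varepsilon$. Equation (15) is linear in $v_2$. Hence (13) and Gronwall's inequality bound $v_2$ on $[0,T]$, independently of $\varepsilon$.

**The limit.** Let $j\in\{0,1\}$. By (12) and (14), $\Delta J_\varepsilon v_j=A_\varepsilon v_j$ is uniformly bounded. So $J_\varepsilon v_j$ is uniformly bounded in $E$, and its time derivative $J_\varepsilon v_{j+1}$ is uniformly bounded. By Proposition 3, the functions $J_\varepsilon v_j$ are uniformly Lipschitz on $\overline M\times[0,T]$. Moreover
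$$v_j-J_\varepsilon v_j=\varepsilon A_\varepsilon v_j=O(\varepsilon).$$

By Arzelà–Ascoli, along a sequence $\varepsilon\to0$ both $v^\varepsilon$ and $J_\varepsilon v^\varepsilon$ converge uniformly, with their first time derivatives, to a function $v$. Both $v$ and $\partial_tv$ are Lipschitz. Since $A_\varepsilon v^\varepsilon=\Delta J_\varepsilon v^\varepsilon\to\Delta v$ in distributions, $v$ solves (11).

By (11), $\Delta v$ is Lipschitz too. Corollary 4 gives $v\in\mathcal H^1$, and then $u=U(v)\in\mathcal H^1$. This proves existence. Formula (2) follows from (8) applied to $u(t)$, because $d\hat x=e^{u_B}(dx+x\,du_B)$.

**Uniqueness.** By (3), solutions in $\mathcal H^1$ are classical on $M$. If $v$ and $\tilde v$ solve the differential equation in (11), then $w=v-\tilde v$ satisfies
$$\mathcal Lw:=\mu(v)\partial_tw+\Delta w+cw=0,\qquad c=as+\frac{\mu(v)-\mu(\tilde v)}{v-\tilde v}\,\partial_t\tilde v,\tag{16}$$
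and $c$ is bounded. By (7), $\mathcal L(e^{\Lambda t}\ell)\ge0$ for large $\Lambda$. Since $w(0)=0$ and $\ell\to\infty$ at the edge, the maximum principle gives $|w|\le\delta e^{\Lambda t}\ell$ for every $\delta>0$. So $w=0$. ∎

## 5. Proof of Theorem A(b)

We differentiate more often in the same argument. Let $k\ge2$, and assume $S\in\mathcal H^k$ and $(\mathrm M_k)$.

**Compositions.** For $j\ge1$, a function $w$ lies in $\mathcal H^j$ exactly when $w\in\mathcal H^1$ and $\Delta w\in\mathcal H^{j-1}$. Insert $|\nabla w|^2=w\Delta w-\frac12\Delta(w^2)$ in (10). Induction on $j$ shows that, under $(\mathrm M_j)$, the space $\mathcal H^j$ is closed under composition with smooth functions.

**Initial values.** Consider the Banach spaces
$$E^j=\{w:\Delta^iw\in L^\infty\text{ for }0\le i\le j\},\qquad D^j=\{w:\Delta^iw\in C^\alpha(\overline M)\text{ for }0\le i\le j\}.$$
We need three facts.

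- Proposition 3 gives continuous inclusions $E^{j+1}\subset D^j\subset E^j$.
- By Corollary 4, $D^j$ is the time-independent part of $\mathcal H^j$. So it is an algebra for $j\le k$. Its multiplication is bounded, by the closed graph and uniform boundedness theorems.
- The maps $A_\varepsilon:E^{j+1}\to E^j$ are uniformly bounded, since $\Delta^iA_\varepsilon=J_\varepsilon\Delta^{i+1}$ on $E^{i+1}$.

Differentiating (12) $j\ge1$ times gives
$$\mu(v)v_{j+1}+A_\varepsilon v_j=G_j,\tag{17}$$
where $G_j$ is a polynomial in $s,v_1,\dots,v_j$ and the $\mu^{(i)}(v)$. For $j\ge2$ it is affine in $v_j$.

We claim that $v_j(0)$ is bounded in $E^{k+1-j}$, uniformly in $\varepsilon$, for $1\le j\le k+1$. This holds for $v_1(0)=-S/2$. If it holds up to some $j\le k$, then $s,v_1(0),\dots,v_j(0)$ are bounded in the algebra $D^{k-j}$. So is $G_j(0)$, because $v(0)=0$. Now (17) bounds $v_{j+1}(0)$ in $E^{k-j}$.

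**Conclusion.** By (13), (17) and Gronwall's inequality, $v_2,\dots,v_{k+1}$ are in turn uniformly bounded on $[0,T]$. The limit argument of §4 therefore applies to all $j\le k$. So the time derivatives $v_0,\dots,v_k$ of the solution of (11) are Lipschitz.

We show by induction on $i$ that $v_j\in\mathcal H^i$ whenever $i+j\le k$. The case $i=0$ was just proved. For $i\ge1$,
$$\Delta v_j=-\partial_t^j\big(\mu(v)v_1+s(1+av)\big)$$
is a polynomial in $s,v_1,\dots,v_{j+1}$ and smooth functions of $v$. All of these lie in the algebra $\mathcal H^{i-1}$. By Corollary 4, $v_j\in\mathcal H^i$. Thus $v\in\mathcal H^k$, and finally $u=U(v)\in\mathcal H^k$. ∎

*Remark.* Only the last passage from $v$ to $u$ uses more than $(\mathrm M_{k-1})$. In particular, $S\in\mathcal H^2$ always implies $e^{(m-2)u/2}\in\mathcal H^2$.

## 6. Proof of Theorem B

Let $\Sigma$ be a rotationally symmetric sphere with one cone point, whose metric for $0<x\le1$ is
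$$dx^2+\tfrac49x^2d\theta^2,\qquad\theta\in\mathbb R/2\pi\mathbb Z.$$
Let $g_*$ be the product metric on $\overline M=\Sigma\times\mathbb T^{m-2}$, with a flat torus. The reflection $\sigma:\theta\mapsto-\theta$ is an isometry of $g_*$. It fixes pointwise the boundary of $M_+=\{0<\theta<\pi\}$, which includes the edge.

Choose a smooth function $\psi\ge0$, not identically zero, with compact support in $M_+\cap\{x>1\}$. Put $g=e^{2\psi}g_*$. This metric is feasible, with $h=0$, identical fibres, $f=1$, $\lambda_0=\frac94$ and $\alpha_0=\frac12$. It is flat on the collar, so $S\in C_c^\infty(M)$.

Suppose $u\in\mathcal H^2$ solves (1) on $[0,T]$. Decreasing $\alpha$, we may assume $\alpha<\frac12$. Note that $a>0$. Put
$$V=\frac{e^{a(u+\psi)}-1}a,\qquad w=V-V\circ\sigma.$$
We derive incompatible bounds for $w(T)$ near the edge.

**Upper bound.** At time $T$ the functions $u$, $\Delta u$ and $\partial_tu$ lie in $E$. By (9) and (10), $E$ is closed under products and smooth compositions. So (1) gives
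$$a|\nabla u|^2=\Delta u+s+\frac{e^{2u}\partial_tu}{m-1}\in E.$$
By (3), $u(T)$ is $C^4$ on $M$. On the flat collar Bochner's formula reads
$$|\nabla^2u|^2=\langle\nabla\Delta u,\nabla u\rangle-\tfrac12\Delta|\nabla u|^2,$$
and the right side is bounded. Thus $\partial_x^2u$ is bounded. By (8), $\partial_xu\to0$ at the edge, so $u=\phi^*u_B+O(x^2)$. Therefore
$$w(T)=O(x^2).\tag{18}$$

**Lower bound.** The metrics $e^{2(u+\psi)}g_*$ form a Yamabe flow. So $V$ and $V\circ\sigma$ both solve the differential equation in (11) for the background $g_*$. Hence $\mathcal Lw=0$, where $\mathcal L$ is as in (16) for that background.

The function $w$ is continuous on $\overline M\times[0,T]$ and vanishes on $\partial M_+$. At $t=0$ it is nonnegative on $M_+$ and not identically zero. The weak and strong maximum principles [PW, Chapter 3] give $w>0$ on $M_+\times(0,T]$.

On the sector $|\theta-\frac\pi2|\le\frac{3\pi}7$, for $x\le x_0<1$ and $T/2<t\le T$, define
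$$b=x^{7/4+\tau(t)}\cos\!\big(\tfrac76(\theta-\tfrac\pi2)\big),\qquad\tau(t)=\frac T{8(2t-T)}.$$
Then $\tau\ge\frac18$, $\tau'=-16\tau^2/T$, and
$$\Delta_{g_*}b=-\big((\tfrac74+\tau)^2-(\tfrac74)^2\big)x^{-2}b\le-\tau^2x^{-2}b.$$
Consequently, if $x_0$ is small,
$$\mathcal Lb\le\tau^2\big(C|\log x|+C-x^{-2}\big)b\le0.$$

The function $b$ extends continuously by zero to $t=T/2$. It vanishes at the edge and on the sides of the sector. On the remaining boundary piece $x=x_0$ we have $b\le1$, and $w\ge\eta$ for some $\eta>0$ by compactness. The maximum principle gives $w\ge\eta b$.

At $t=T$ and $\theta=\pi/2$ this says $w\ge\eta\,x^{15/8}$, which contradicts (18). ∎

By Theorem A(b), property $(\mathrm M_2)$ fails for this metric. The flow itself exists in $\mathcal H^1$ by Theorem A(a).
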